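\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\db}{\bar\partial}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An Oka principle and global transversality\\ for pseudo-holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract.
We introduce sprays on almost complex manifolds. We prove that they imply Runge approximation with jet interpolation, as well as Thom's transversality theorem without shrinking, for pseudo-holomorphic maps from arbitrary open Riemann surfaces. The results apply to every almost complex structure close to that of a complex torus, and to the complement of at most three lines in every tame almost complex projective plane.
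\bigskip

MSC: 32Q65, 32Q56, 32E30.

Key words: almost complex structure, $J$-holomorphic curve, Oka principle, Runge approximation, spray, transversality.

\section{Introduction}

Runge's theorem is the basic source of flexibility in complex analysis. Gromov's Oka principle \cite{Gr2} extends it to maps from Stein manifolds into complex manifolds with a dominating spray. This is what separates local transversality theorems from global ones. For an arbitrary complex target, Kaliman and Zaidenberg \cite{KZ} put a holomorphic map in general position on a relatively compact part of the source. For a target with a spray, Forstneri\v c \cite{Fo} does so on the whole source. Sukhov and Tumanov \cite{ST} prove a counterpart of the first result for discs in an almost complex manifold. In this paper we prove counterparts of the Oka principle and of the second result. The structures on the source and the target always remain fixed.

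Throughout, $(M,J)$ is a connected $C^\infty$-smooth almost complex manifold of complex dimension $n$, and $X$ is a connected open Riemann surface. A compact set $K\subset X$ is {\it Runge} if $X\setminus K$ has no relatively compact components. We say that $(M,J)$ has the {\it Runge property} if the following holds for every $X$.

\begin{quote}
Let $K\subset X$ be a Runge compact set, let $\Sigma\subset X$ be closed and discrete, and let an integer $k(a)\ge0$ be given for each $a\in\Sigma$. Then every continuous map $f_0:X\to M$ that is $J$-holomorphic near $K\cup\Sigma$ is homotopic to a $J$-holomorphic map $f:X\to M$ that is arbitrarily close to $f_0$ on $K$ and has the same $k(a)$-jet as $f_0$ at each $a\in\Sigma$.
\end{quote}
For integrable $J$, this is the Oka-1 property of Alarc\'on and Forstneri\v c \cite{AF}.

\begin{theorem}\label{Torus}
Let $M=\C^n/\Lambda$ be a complex torus. For every almost complex structure $J$ in a $C^\infty$-neighborhood of the standard one, $(M,J)$ has the Runge property. Moreover, every open Riemann surface admits a proper $J$-holomorphic immersion into the universal cover $(\C^n,J)$ if $n\ge2$, and a proper $J$-holomorphic embedding if $n\ge3$.
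\end{theorem}

In particular, every homotopy class of maps $X\to M$ contains a $J$-holomorphic map through any prescribed countable set.

Moser \cite{Mo} constructs foliations of such tori by entire curves, and we use his theory in the proof. Bangert \cite{Ba} finds an entire curve for every structure on a torus tamed by a linear symplectic form. Cattalani \cite{Ca}, Nguyen \cite{Ng}, and Liu, Yang and You \cite{LYY} extend this existence theorem to other manifolds. Unlike these results, Theorem \ref{Torus} is perturbative, and we do not know whether it holds for all tame structures. Gournay \cite{Go} proves a Runge theorem for pseudo-holomorphic maps by grafting spheres, which requires a target with many $J$-holomorphic spheres. The manifolds in Theorem \ref{Torus} have none.

We deduce Theorem \ref{Torus} from a general criterion. A spray in Gromov's sense is a holomorphic map from $\C^N$, which has no useful analog when $J$ is not integrable. We replace it by a smooth family of entire curves with bounded distortion. Let $\B\subset\C^{n-1}$ be a ball centered at $0$, and let $e_1,\dots,e_n$ be the standard basis of $\C^n$. A {\it spray} at $q\in M$ is a smooth map
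$$
s:\C\times\B\to M,\qquad s(0)=q,\qquad ds(0)\ \text{invertible},
$$
that is pseudo-holomorphic for a structure on $\C\times\B$ whose complex matrix (see Section 2) has the block form
\begin{equation}\label{spray}
A=\begin{pmatrix}0&a\\0&B\end{pmatrix},\qquad
A(0)=0,\qquad \sup|a|<\infty,\qquad \sup\|B\|<1 .
\end{equation}
The zero first column says that $x\mapsto(x,y)$ is an entire curve for each $y\in\B$. We call $ds(0)e_1$ the {\it direction} of $s$. We say that $(M,J)$ is {\it $1$-elliptic} if for every $q\in M$ the directions of the sprays at $q$ span $T_qM$ over $\C$.

\begin{theorem}\label{Oka}
Every $1$-elliptic almost complex manifold has the Runge property.
\end{theorem}

We do not assume that $M$ is compact or symplectic, or that $J$ is generic. For holomorphic sprays ($A=0$), the result is due to Alarc\'on and Forstneri\v c \cite{AF}. Their tubes of lines suggested our definition, and in Section 5 we follow their way of cutting a surface into cells.

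As in \cite{ST}, let $J^k(X,M)$ be the manifold of $k$-jets of $J$-holomorphic maps. We give the space $\mathcal O(X,M)$ of all $J$-holomorphic maps $X\to M$ the compact-open topology.

\begin{theorem}\label{Thom}
Let $(M,J)$ have the Runge property, and let $S\subset J^k(X,M)$ be a smooth locally closed real submanifold. Then the maps $f$ with $j^kf$ transverse to $S$ on all of $X$ form a residual, hence dense, subset of $\mathcal O(X,M)$. The same is true of immersions if $n\ge2$, and of injective immersions if $n\ge3$.
\end{theorem}

The obstacle to a nonlinear Runge theorem is that the approximating map becomes extremely large, or oscillates extremely fast, as the error decreases. The implicit function theorem then cannot remove the error. In a spray, the Cauchy-Riemann equations do not involve $x_\zeta$. Hence we can add to $x$ a function of any size with bounded $\db$, and the coefficients of the equations stay in a fixed bounded class. The classical Runge theorem lets us confine this change to strips of small area. We then solve the equations using only $L^\infty$ bounds on the coefficients. Schauder's theorem is applied to quasilinear Beltrami systems in a similar way in \cite{ST2}.

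The criterion also covers structures far from integrable ones. A {\it $J$-line} in $\CP^2$ is a $J$-holomorphic sphere of degree one.

\begin{theorem}\label{Plane}
Let $J$ be any almost complex structure on $\CP^2$ tamed by the Fubini-Study form. Then the complement of at most three $J$-lines in general position has the Runge property.
\end{theorem}

The number three is sharp: by Borel's theorem, the complement of four lines in the standard $\CP^2$ has no dense entire curves. Duval \cite{Du} proves that the complement of five $J$-lines in general position is hyperbolic. Our proof rests on his observation that central projections have bounded distortion.

\section{Almost complex structures and sprays}

Let $J_\st$ be multiplication by $i$ in $\C^n$. Let $J$ be an almost complex structure on an open set in $\C^n$ with $J+J_\st$ invertible. Its {\it complex matrix} $A$ is defined by $A\bar v=(J_\st+J)^{-1}(J_\st-J)v$. A map $z$ from a Riemann surface is $J$-holomorphic if and only if
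$$
\db z=A(z)\ov{\partial z}
$$
(see \cite{ST}). Solutions of class $W^{1,p}$, $p>2$, are smooth. Locally uniform limits of solutions are solutions, and the convergence holds with all derivatives (see \cite{MS}). We put
\begin{equation}\label{lambda}
\ell(z)=\tfrac12(I-J(z)J_\st).
\end{equation}
This operator is invertible, and $\ell J_\st=J\ell$.

Let $\mathcal T$ be the set of linear complex structures on $\C^n$ that induce the standard orientation and coincide with $J_\st$ on $\C e_1$.

\begin{lemma}\label{normal}
Let $s:\C\times\B\to M$ be a local diffeomorphism such that $s^*J$ takes values in $\mathcal T$. Suppose that either
\begin{itemize}
\item[(i)] $\sup|s^*J-J_\st|$ is less than a small constant depending on $n$, or
\item[(ii)] $n=2$ and the values of $s^*J$ lie in a compact subset of $\mathcal T$.
\end{itemize}
Then there is a spray at $s(0)$ with direction $ds(0)e_1$.
\end{lemma}

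\begin{proof}
Let $\ell$ be the operator \eqref{lambda} for $s^*J(0)$. It is the identity on $\C e_1$, so $s\circ\ell$ is defined on $\C\times\B'$ for a smaller ball $\B'$. The structure $(s\circ\ell)^*J$ takes values in $\mathcal T$ and equals $J_\st$ at $0$. In case (i), its complex matrix is small and has zero first column. If $n=2$, then every element of $\mathcal T$ has a complex matrix with zero first column. Its entry $B$ is the Beltrami coefficient of a positively oriented complex structure on $\C^2/\C e_1$, so $|B|<1$. In case (ii), compactness now gives \eqref{spray}.
\end{proof}

We write $\zeta=\xi+i\eta$ and $|du|=|u_\zeta|+|u_{\bar\zeta}|$. Let $\mathcal S$ be the Beurling transform, that is, convolution with $-1/(\pi\zeta^2)$. Then $v_\zeta=\mathcal Sv_{\bar\zeta}$ for $v\in W^{1,p}(\C)$ with compact support. The norm $c_p\ge1$ of $\mathcal S$ on $L^p(\C,\C^n)$ tends to $1$ as $p\to2$ (see \cite{AIM}).

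By a {\it domain} we mean a relatively compact open set $\Omega\subset X$ with smooth boundary, possibly disconnected. On a domain, $\db:W^{1,p}\to L^p$ has a bounded right inverse $T$, the Cauchy-Green operator. We always take $p>2$, so the inclusion $W^{1,p}(\Omega)\subset C(\ov\Omega)$ is compact.

Let $f$ be a smooth map from a neighborhood of $\ov\Omega$ to $M$. Let $k\ge0$, and let $\Sigma\subset\Omega$ be a finite set of {\it marked points} near which $f$ is $J$-holomorphic. A {\it frame} along $f$ is a smooth family of complex linear maps $e(\zeta):\C^n\to T_{f(\zeta)}M$ that are invertible off $\Sigma$ and, near each $a\in\Sigma$, equal $(\zeta-a)^{k+1}$ times an invertible family. We obtain a frame by multiplying a trivialization of $f^*TM$ by a holomorphic function. Using a Riemannian metric on $M$, put
\begin{equation}\label{E}
E(\zeta,u)=\exp_{f(\zeta)}(e(\zeta)u),\qquad |u|\le r,
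\end{equation}
where $r$ is small. The map $F(\zeta)=E(\zeta,u(\zeta))$ is $J$-holomorphic if and only if
\begin{equation}\label{CR}
\db u=A(\zeta,u)\ov{\partial u}+b(\zeta,u).
\end{equation}
Here $A(\zeta,\cdot)$ is the complex matrix of $E(\zeta,\cdot)^*J$, and $b$ is a $(0,1)$-form. We have $A(\zeta,0)=0$ everywhere, and $b(\zeta,0)=0$ where $f$ is $J$-holomorphic. Also,
\begin{equation}\label{bdd}
A,\ b\ \text{and their $u$-derivatives of order at most two are bounded.}
\end{equation}
This needs checking only near a marked point $a$. Put $\phi=(\zeta-a)^{k+1}$, and let $\tilde A,\tilde b$ be the smooth coefficients for the frame $e/\phi$. They vanish at $u=0$, and
$$
A=\bar\phi\,\phi^{-1}\tilde A(\zeta,\phi u),\qquad
b=\phi^{-1}\bigl(\tilde A(\zeta,\phi u)\ov{u\,\partial\phi}+\tilde b(\zeta,\phi u)\bigr),
$$
which gives \eqref{bdd}. If $u\in W^{1,p}$ solves \eqref{CR} near $a$, then $F$ is smooth and differs from $f$ by $O(|\zeta-a|^{k+1})$. Hence $F$ and $f$ have the same $k$-jet at $a$.

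\section{Linear theory and perturbations on thin strips}

The linearization of an equation \eqref{CR} at $u=0$ has the form
\begin{equation}\label{D}
Du=\db u-A_0\ov{\partial u}-B_1u-B_2\bar u,\qquad A_0=A(\cdot,0).
\end{equation}
We will need coefficients with a jump along an arc, and we will not always have $A_0=0$. For the disc and $A_0=0$, the following result is in \cite{ST}.

\begin{proposition}\label{inverse}
Let $\Gamma\subset X$ be the union of a finite set and at most one compact smooth arc. Suppose that, in a neighborhood of $\ov\Omega$, the coefficients of $D$ are bounded and are smooth off $\Gamma$. Suppose that $A_0$ is supported in a compact subset of a holomorphic chart, and $c_p\sup\|A_0\|<1$. Then $D:W^{1,p}(\Omega)\to L^p(\Omega)$ has a bounded right inverse.
\end{proposition}

\begin{proof}
Take a slightly larger domain $\Omega_1\supset\ov\Omega$. Extend $h\in L^p(\Omega)$ by zero and use the operator $T$ of $\Omega_1$. Let $\Pi$ be a relatively compact neighborhood of the support of $A_0$ in the chart. On $\Pi\cap\Omega_1$, the function $Th$ differs from the planar Cauchy transform of $1_\Pi h$ by a holomorphic function. Hence
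$$
DTh=h-A_0\ov{\mathcal S(1_\Pi h)}+\text{a compact operator applied to }h.
$$
By the Neumann series, $DT$ is Fredholm. So it suffices to show that $D$ has dense range.

Let a $(1,0)$-form $\lambda\in L^{p/(p-1)}(\Omega)$ satisfy $\Re\int_\Omega\lambda\wedge Du=0$ for all $u$. Extend it by zero. On $\Omega_1\setminus\Gamma$, the invertible substitution $v=u-A_0\bar u$ turns $Du$ into $\db v$ plus smooth terms of order zero. Hence $\lambda$ solves there an equation $\db\lambda=B_3\lambda+B_4\bar\lambda$ with smooth coefficients. Since $X\setminus\Gamma$ is connected, every component of $\Omega_1\setminus\Gamma$ meets $\Omega_1\setminus\ov\Omega$, where $\lambda=0$. The similarity principle (\cite{MS}, Theorem 2.3.5) gives $\lambda=0$.
\end{proof}

Fix $m>0$, $0<\mu<1$, and matrices $L_1,\dots,L_N\in GL(n,\C)$. Let $\mathcal Q_j$ be the convex set of all matrices
\begin{equation}\label{Qj}
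L_j^{-1}\begin{pmatrix}0&a\\0&B\end{pmatrix}\ov{L_j},\qquad |a|\le m,\quad \|B\|\le\mu .
\end{equation}
Fix $p>2$ with $\mu c_p<1$. For a compact interval $I\subset\R$ and small $\delta>0$, we introduce the strips
$$
W_j=\{\zeta:\ \xi\in I,\ |\eta-(j-\tfrac12)\delta|\le\delta^3\},\qquad 1\le j\le N.
$$
We call a measurable matrix function $Q$ {\it admissible} if $Q\in\mathcal Q_j$ on each $W_j$ and $Q=0$ elsewhere.

\begin{lemma}\label{strips}
There is a constant $C_0$, depending only on $p,m,\mu,L_1,\dots,L_N$, with the following property. For every $I$, all sufficiently small $\delta$, every admissible $Q$, and every $v\in W^{1,p}(\C,\C^n)$ with compact support,
$$
\|dv\|_p\le C_0\|v_{\bar\zeta}-Q\ov{v_\zeta}\|_p .
$$
\end{lemma}

\begin{proof}
Put $Q_j=1_{W_j}Q$. We first show that
\begin{equation}\label{one}
\|h\|_p\le C_1\|h-Q_j\ov{\mathcal Sh}\|_p,\qquad h\in L^p(\C,\C^n).
\end{equation}
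After multiplying by $L_j$, we can assume that $L_j$ is the identity. Write $h=(h',h'')$ and $h-Q_j\ov{\mathcal Sh}=(g',g'')$ in $\C\times\C^{n-1}$. Then
$$
(1-\mu c_p)\|h''\|_p\le\|g''\|_p,\qquad \|h'\|_p\le\|g'\|_p+mc_p\|h''\|_p,
$$
which gives \eqref{one}.

Now let $h=v_{\bar\zeta}$ and $g=h-Q\ov{\mathcal Sh}$. Write $h=h_0+h_1+\dots+h_N$, where $h_j=1_{W_j}h$ for $j\ge1$. Then $\|h_0\|_p\le\|g\|_p$. The strips have area $2|I|\delta^3$ and are at least $\delta/2$ apart. By H\"older's inequality,
$$
\|1_{W_j}\mathcal Sh_l\|_p\le 3|I|\delta\,\|h_l\|_p,\qquad j\ne l,\quad j,l\ge1 .
$$
Since $h_j-Q_j\ov{\mathcal Sh_j}=1_{W_j}g+\sum_{l\ne j}Q_j\ov{\mathcal Sh_l}$, the estimate \eqref{one} yields $\|h_j\|_p\le C(\|g\|_p+|I|\delta\|h\|_p)$. We sum over $j$ and absorb the last term for small $\delta$. Finally, $\|dv\|_p\le(1+c_p)\|h\|_p$.
\end{proof}

We now fix $\kappa>0$ such that $\kappa C_0\le1/2$ and $\kappa c_p<1$. Let $\Pi\subset X$ be a holomorphic chart that contains the interval $I$ of the real axis. Given an open set $\Omega_0\Subset\Omega$, put
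$$
Z_\delta=\{\zeta\in\Omega_0\cap\Pi:\ \xi\in I,\ 0<\eta<N\delta\}.
$$

\begin{proposition}\label{Schauder}
Consider an equation \eqref{CR} on $\Omega$ that satisfies \eqref{bdd}, with $b(\cdot,0)=0$ on $\Omega$ and $\|A\|\le\kappa$ on $\Omega\cap\Pi$. Suppose that its linearization $D$ has a bounded right inverse $G$. For each small $\delta$, let an equation
\begin{equation}\label{CRZ}
u_{\bar\zeta}=Q(\zeta,u)\ov{u_\zeta}+R(\zeta,u)\,du+c(\zeta,u)
\end{equation}
be given on $Z_\delta$, with coefficients measurable in $\zeta$ and continuous in $u$. Suppose that $Q(\zeta,u)\in\mathcal Q_j$ for $\zeta\in W_j$ and $Q=0$ off the strips, that the real linear operator $R$ has norm at most $\kappa$, and that $c$ is bounded independently of $\delta$.

Then for every $\rho>0$ and all sufficiently small $\delta$, there exists $u\in W^{1,p}(\Omega)$ with $|u|\le\rho$ that satisfies \eqref{CRZ} on $Z_\delta$ and \eqref{CR} on $\Omega\setminus Z_\delta$.
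\end{proposition}

\begin{proof}
Let $\mathcal C_{\delta,\epsilon}$ be the set of linear operators
$$
Pu=\db u-Q\ov{\partial u}-R\,du-B_1u-B_2\bar u
$$
with the following properties. The coefficients $B_1,B_2$ are those of $D$. The matrix $Q$ is admissible and vanishes off $Z_\delta$. The coefficient $R$ is measurable, $|R|\le\kappa$ on $\Omega\cap\Pi$, and $|R\,du-A_0\ov{\partial u}|\le\epsilon|du|$ off $Z_\delta$. This set is convex and contains $D$. We claim that there is $C_2$ such that for all small $\delta$ and $\epsilon$,
\begin{equation}\label{uniform}
\|h\|_p\le C_2\|PGh\|_p,\qquad P\in\mathcal C_{\delta,\epsilon}.
\end{equation}

Otherwise there are $\delta_\nu,\epsilon_\nu\to0$, operators $P_\nu\in\mathcal C_{\delta_\nu,\epsilon_\nu}$, and functions $u_\nu=Gh_\nu$ with $\|h_\nu\|_p=1$ and $\|P_\nu u_\nu\|_p\to0$. The sequence $u_\nu$ is bounded in $W^{1,p}$, and
$$
h_\nu=P_\nu u_\nu+(D-P_\nu)u_\nu .
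$$
Hence the $L^p$ norm of $h_\nu$ on $\Omega\setminus Z_{\delta_\nu}$ tends to zero. The area of $Z_{\delta_\nu}$ also tends to zero, so $h_\nu\to0$ weakly in $L^p$. By compactness, $u_\nu\to0$ uniformly.

Take a cut-off function $\theta$ with compact support in $\Omega\cap\Pi$ and equal to $1$ near $\ov{\Omega_0}\cap I$. Lemma \ref{strips} gives
$$
\|d(\theta u_\nu)\|_p\le C_0\kappa\|d(\theta u_\nu)\|_p+C\bigl(\|P_\nu u_\nu\|_p+\|u_\nu\|_p\bigr).
$$
Hence $\|d(\theta u_\nu)\|_p\to0$. So the $L^p$ norm of $h_\nu=Du_\nu$ on $Z_{\delta_\nu}$ tends to zero as well. This contradiction proves \eqref{uniform}. Since $DG$ is the identity, the method of continuity shows that all the operators $PG$ are invertible.

We can assume that $\rho$ is small. Let $v\in C(\ov\Omega)$, $|v|\le\rho$. Substituting $v$ for $u$ in the coefficients of \eqref{CR} and \eqref{CRZ}, we obtain $P_v\in\mathcal C_{\delta,C\rho}$. Put
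$$
g_v=\begin{cases} b(\zeta,v)-B_1v-B_2\bar v&\text{off }Z_\delta,\\ c(\zeta,v)-B_1v-B_2\bar v&\text{on }Z_\delta,\end{cases}
\qquad \Phi(v)=G(P_vG)^{-1}g_v .
$$
By \eqref{bdd} and \eqref{uniform},
$$
\|\Phi(v)\|_\infty\le C\|\Phi(v)\|_{W^{1,p}}\le C'(\rho^2+\delta^{1/p}),
$$
with constants independent of $\rho$ and $\delta$. So for small $\rho$, and then small $\delta$, the map $\Phi$ takes the ball $|v|\le\rho$ into a compact subset of itself. It is continuous, because
$$
\Phi(v')-\Phi(v)=G(P_{v'}G)^{-1}\bigl(g_{v'}-g_v+(P_v-P_{v'})\Phi(v)\bigr)
$$
tends to zero as $v'\to v$ by dominated convergence. By Schauder's theorem, $\Phi$ has a fixed point, which is the required solution.
\end{proof}

\section{Extension across a bump}

An ordinary cut-off function on a strip of width $t$ has derivatives of size $1/t$. We can keep its $\db$ bounded if we give up all control of its size.

\begin{lemma}\label{cutoff}
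Let $\tau$ be a smooth complex function on a compact interval $I$. For every $t>0$ there is a smooth function $\chi$ on $I\times\R$ such that $\chi=0$ for $\eta\le-t$, $\chi=\tau(\xi)$ for $\eta\ge t$, and $|\chi_{\bar\zeta}|\le\sup_I|\tau'|+1$.
\end{lemma}

\begin{proof}
Extend $\tau$ to a smooth function on $\R$ with compact support. Let $\psi(\eta)$ increase smoothly from $0$ to $1$ on $|\eta|\le t/4$ and be constant on either side. Let $v$ be the Cauchy transform of $\frac i2\tau\psi'$. It is smooth, and it is holomorphic for $|\eta|>t/4$. By Runge's theorem, there is a polynomial $P$ arbitrarily close to $v$ on the two rectangles $\{\xi\in I,\ t/2\le|\eta|\le t\}$. Let $\theta(\eta)$ be smooth, equal to $1$ for $|\eta|\le t/2$ and to $0$ for $|\eta|\ge t$. Put $\chi=\tau\psi-\theta(v-P)$. Then $\chi_{\bar\zeta}=\frac12\tau'\psi-\theta_{\bar\zeta}(v-P)$, and the lemma follows.
\end{proof}

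Let $K,\Delta\subset X$ be compact sets whose intersection is an arc $\gamma$. We call $\Delta$ a {\it bump} on $K$ if, within some holomorphic chart containing $\gamma$,
$$
K\subset\{\eta\le0\},\qquad \Delta\subset\{\eta\ge0\},\qquad (K\cup\Delta)\cap\{\eta=0\}=\gamma .
$$

\begin{proposition}\label{bump}
Let $(M,J)$ be $1$-elliptic. Every $q\in M$ has an open neighborhood $V_q$ with the following property. Let $\Delta$ be a bump on $K$, and let $f$ be $J$-holomorphic near $K$ with $f(\gamma)\subset V_q$. Let $\Sigma\subset K\setminus\gamma$ be finite and $k\ge0$. Then there is a $J$-holomorphic map $F$ on a neighborhood of $K\cup\Delta$ that is arbitrarily close to $f$ on $K$ and has the same $k$-jets as $f$ on $\Sigma$.
\end{proposition}

\begin{proof}
We will join $f$ to the constant map $q$ by $n$ jumps, each along the curves of one spray.

{\it Step 1. The jumps.}
Choose coordinates $z$ near $q$ with $q=0$ and $J(0)=J_\st$. Let $s_1,\dots,s_N$, $N=n$, be sprays at $q$ with independent directions, and let $A_j$ be their matrices \eqref{spray}. The maps $L_j=ds_j(0)^{-1}$ are complex linear. Choose $m$ and $\mu$ that bound the blocks of all $A_j$. These data determine $p$, $C_0$ and $\kappa$ as in Section 3. Let $\kappa'>0$ be sufficiently small in terms of the same data.

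For small $t\in\C$ and $z$, put
$$
\sigma_j^t(z)=s_j(s_j^{-1}(z)+te_1).
$$
Since the directions are independent, the implicit function theorem gives smooth functions $t_j(z)$ near $0$ with $t_j(0)=0$ and
$\sigma_N^{t_N(z)}\circ\dots\circ\sigma_1^{t_1(z)}(z)=0$.

Shrink the chart around $\gamma$ to a rectangle $\Pi=I'\times(-h,h)$ such that $\ov\Pi$ misses $\Sigma$ and $f$ maps a neighborhood of $\ov\Pi$ to $V_q$. For $\xi\in \ov{I'}$, put $\tau_j(\xi)=t_j(f(\xi))$. Using the local inverses of $s_j$ and the operator \eqref{lambda}, define $E_j(\xi,u)$ and $w_j(\xi,u)$ for small $u\in\C^n$ by
\begin{equation}\label{chain}
E_0=f(\xi)+\ell(f(\xi))u,\qquad E_{j-1}=s_j(w_j),\qquad E_j=s_j(w_j+\tau_je_1).
\end{equation}
Then $E_N(\xi,0)=q$. We choose $V_q$ so small that, for small $u$, each of the quantities
\begin{equation}\label{small}
L_j^{-1}\partial_uw_j-I,\quad A_j(w_j),\quad A_j(w_j+\tau_je_1),\quad \partial_uE_N-I,\quad J(q)-J_\st
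\end{equation}
has norm less than $\kappa'$; here $\partial_u$ is the real differential and $I$ is the identity. This choice does not depend on $f$, because these quantities are continuous functions of $(f(\xi),u)$ that vanish at $(0,0)$.

{\it Step 2. The unperturbed equation.}
Let $I\subset I'$ be a compact interval containing $\gamma$ in its interior. Take domains $\Omega_0\Subset\Omega$ containing $K\cup\Delta$ and close to it. We can arrange that $\ov\Omega\cap\ov\Pi$ meets the real axis only inside $I$, and that $\Omega\setminus I$ is a union of open sets $\Omega^-\supset K\setminus\gamma$ and $\Omega^+\supset\Delta\setminus\gamma$ whose closures meet only in $I$. We can also arrange that $\pm\eta>0$ on $\Omega^\pm\cap\Pi$, and that $f$ is $J$-holomorphic near $\ov{\Omega^-}$.

On $\Omega^-$ we define $E(\zeta,u)$ by \eqref{E}, with marked points $\Sigma$. We take a metric that is Euclidean in the coordinates $z$ near $f(I)$, and a frame equal to $\ell(f(\zeta))$ near $I$. Such a frame exists because any two frames over a rectangle are homotopic. On $\Omega^+$ we put
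$$
E(\zeta,u)=\theta(\zeta)E_N(\xi,u)+(1-\theta(\zeta))(q+\ell(q)u),
$$
where $0\le\theta\le1$ is smooth, has compact support in $\Pi$, and equals $1$ near $I$.

The map $E(\cdot,0)$ equals $f$ on $\Omega^-$ and $q$ on $\Omega^+$. Hence the condition that $E(\zeta,u(\zeta))$ be $J$-holomorphic off $I$ is an equation \eqref{CR} with $b(\cdot,0)=0$, and \eqref{bdd} holds. The matrix $A(\cdot,0)$ vanishes outside the support of $\theta$. By \eqref{small}, we have $\|A\|\le\kappa$ for $|u|\le r$ if $r$ is small. By Proposition \ref{inverse}, the linearization has a bounded right inverse.

{\it Step 3. Removing the discontinuity.}
By Lemma \ref{cutoff}, there are functions $\chi_j$ on $I\times\R$, equal to $0$ below the strip $W_j$ and to $\tau_j(\xi)$ above it, with $(\chi_j)_{\bar\zeta}$ bounded independently of $\delta$. We redefine $E$ on $N$ layers by
\begin{equation}\label{layer}
E^\delta(\zeta,u)=s_j\bigl(w_j(\xi,u)+\chi_j(\zeta)e_1\bigr),\qquad \xi\in I,\quad (j-1)\delta\le\eta\le j\delta,
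\end{equation}
and keep $E^\delta=E$ elsewhere. This makes sense however large $\chi_j$ is, because $s_j$ is defined on $\C\times\B$. For small $\delta$, the relations \eqref{chain} show that $E^\delta$ is continuous and piecewise smooth on $\Omega\times\{|u|\le r\}$.

On the $j$-th layer, put $\hat w=w_j(\xi,u(\zeta))$ and $w=\hat w+\chi_je_1$. The map $s_j(w)$ is $J$-holomorphic if $w_{\bar\zeta}=A_j(w)\ov{w_\zeta}$. Since $A_je_1=0$, the large term $(\chi_j)_\zeta$ drops out, and this equation reads
$$
\hat w_{\bar\zeta}=A_j(w)\ov{\hat w_\zeta}-(\chi_j)_{\bar\zeta}\,e_1 .
$$
We have $d\hat w=\partial_uw_j\,du+\partial_\xi w_j\,d\xi$. Multiplying by $L_j^{-1}$ and using \eqref{small}, we obtain
$$
u_{\bar\zeta}=L_j^{-1}A_j(w)\ov{L_j}\,\ov{u_\zeta}+R'(\zeta,u)\,du+c(\zeta,u).
$$
Here $|R'|\le C\kappa'$, where $C$ depends only on the data of Step 1, and $c$ is bounded independently of $\delta$. On $W_j$, the first coefficient belongs to $\mathcal Q_j$. On the rest of the layer, $\chi_j$ equals $0$ or $\tau_j$, so by \eqref{small} this coefficient is $O(\kappa')$, and we add it to $R'$. For small $\kappa'$, we get on $Z_\delta$ an equation of the form \eqref{CRZ}.

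Let $u$ be the solution given by Proposition \ref{Schauder}, and put $F(\zeta)=E^\delta(\zeta,u(\zeta))$. This map is of class $W^{1,p}$ and satisfies the Cauchy-Riemann equations almost everywhere in $\Omega_0$. Hence it is smooth and $J$-holomorphic in $\Omega_0$. On $K$ it equals $\exp_f(eu)$ with $|u|\le\rho$, so it is close to $f$ and has the required jets.
\end{proof}

\begin{remark}\label{long}
Steps 2 and 3 use only \eqref{chain}, the equality $E_N(\xi,0)=q$, the smallness of \eqref{small}, and the fact that $L_j^{-1}A_j\ov{L_j}$ takes values in $\mathcal Q_j$. They allow any $N$, and they do not need the jumps $\tau_j$ to be small. On $\Delta$, the resulting map $F$ is arbitrarily close to $q$ outside the layers. On the layers it is given by \eqref{layer}, with $u$ and $\delta$ arbitrarily small.
\end{remark}

\section{Runge approximation}

We first make a map holomorphic near a set of zero area. This needs no sprays.

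\begin{lemma}\label{arcs}
Let $K,Y\subset\Omega$ be compact, and let $Y$ have zero area. Let $f$ be smooth near $\ov\Omega$ and $J$-holomorphic near $K$. Let $\Sigma\subset K$ be finite and $k\ge0$. Then $f$ is a uniform limit on $\ov\Omega$ of continuous maps that are $J$-holomorphic near $K\cup Y$ and have the same $k$-jets as $f$ on $\Sigma$.
\end{lemma}

\begin{proof}
Take a frame along $f$ with marked points $\Sigma$. By \eqref{bdd},
\begin{equation}\label{F}
\mathcal F(u)=\db u-A(\zeta,u)\ov{\partial u}-b(\zeta,u)+b(\zeta,0)
\end{equation}
is a $C^1$ map from a neighborhood of $0$ in $W^{1,p}(\Omega)$ to $L^p(\Omega)$. We have $\mathcal F(0)=0$, and $\mathcal F'(0)$ has a right inverse by Proposition \ref{inverse}. If $U$ is a neighborhood of $Y$ of small area, then $1_Ub(\cdot,0)$ is small in $L^p$. Hence the equation $\mathcal F(u)=1_Ub(\cdot,0)$ has a small solution. It satisfies \eqref{CR} on $U$, and also near $K$, where $b(\cdot,0)=0$.
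\end{proof}

\begin{proposition}\label{step}
Let $(M,J)$ be $1$-elliptic. Let $K$ and $K'$ be closures of domains, where $K$ is non-empty and Runge, $K'$ is connected, and $K\subset\operatorname{int}K'$. Let $\Sigma\subset\operatorname{int}K$ be finite and $k\ge0$. Let $f:X\to M$ be continuous and $J$-holomorphic near $K$. Then there is a $J$-holomorphic map $F$ near $K'$ with the same $k$-jets as $f$ on $\Sigma$. It can be chosen homotopic to $f$ near $K'$ through maps arbitrarily close to $f$ on $K$.
\end{proposition}

\begin{proof}
All approximations below preserve the jets on $\Sigma$, and we keep the letter $f$ for the successive maps.

Every component of $K'\setminus K$ meets $\partial K'$. Hence $K'$ is a regular neighborhood of $K\cup Y$, where $Y$ is a finite union of disjoint smooth arcs attached to $K$ at their ends. We smooth $f$ away from $K$ and apply Lemma \ref{arcs}. Then $f$ is $J$-holomorphic near a thin compact regular neighborhood $K_1$ of $K\cup Y$. The set $K'\setminus\operatorname{int}K_1$ is a finite union of annuli.

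Divide each component of $\partial K_1$ into at least two closed arcs, each of which $f$ maps into one of the sets $V_q$. Join the division points to $\partial K'$ by disjoint smooth arcs across the annuli. We call these arcs {\it rays}. Without changing $f$ near $K_1$, we extend it smoothly to a neighborhood of the rays, so that the ray starting at $a$ is mapped into a small neighborhood of $f(a)$. We apply Lemma \ref{arcs} to $K_1$ and the rays.

The rays cut the annuli into rectangles. Now $f$ is $J$-holomorphic near the three sides of each rectangle that do not lie on $\partial K'$, and it maps these three sides into a single $V_q$. In each rectangle, choose a real analytic arc $\gamma$ that runs close to these sides and meets $\partial K'$ only at its ends, transversally. It cuts off a closed disc $\Delta$. These discs are disjoint, and $f$ is $J$-holomorphic near the closure of the rest of $K'$. We attach the discs one at a time by Proposition \ref{bump}. At each step the approximation preserves the conditions $f(\gamma)\subset V_q$ for the remaining discs. The last map is $F$.

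On $K\cup Y$, the map $F$ is close to the original $f$, so short geodesics give a homotopy between them there. A neighborhood of $K'$ deformation retracts onto $K\cup Y$, so this homotopy extends to a homotopy between $f$ and $F$ on that neighborhood.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Oka}.}
We can assume that $K\ne\emptyset$, by making $f_0$ constant on a small disc if necessary. Choose an exhaustion $K_0,K_1,\dots$ of $X$ by Runge closures of domains whose boundaries miss $\Sigma$, with $K_{\nu-1}\subset\operatorname{int}K_\nu$. We take $K_\nu$ connected for $\nu\ge1$, and $K_0\supset K$ so small that $f_0$ is $J$-holomorphic near $K_0$. Fix a complete metric on $M$ and $\epsilon>0$.

Suppose that $f_{\nu-1}:X\to M$ is continuous, is $J$-holomorphic near $K_{\nu-1}\cup\Sigma$, and has the prescribed jets. Add to $K_{\nu-1}$ small disjoint closed discs around the points of $\Sigma\cap(K_\nu\setminus K_{\nu-1})$. The union is Runge. We apply Proposition \ref{step} to this union and $K_\nu$, and cut off the homotopy in a collar outside $K_\nu$ that misses $\Sigma$. This gives a map $f_\nu$ with the same properties for $K_\nu$. The homotopy from $f_{\nu-1}$ to $f_\nu$ can be taken to move the images of points of $K_{\nu-1}$ by less than $2^{-\nu}\epsilon$.

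The maps $f_\nu$ converge locally uniformly to a $J$-holomorphic map $f:X\to M$. It has the prescribed jets and is $\epsilon$-close to $f_0$ on $K$. The concatenated homotopies also converge locally uniformly, so $f$ is homotopic to $f_0$. \qed

\section{Transversality of $J$-holomorphic curves}

We first extend the jet evaluation result of \cite{ST} from the disc to an arbitrary domain.

\begin{lemma}\label{jets}
Let $f$ be $J$-holomorphic near $\ov\Omega$, and let $k\ge0$. Let $K\subset\Omega$ be compact, and let $H\subset\Omega\times\Omega$ be a compact set disjoint from the diagonal. Then $f$ belongs to a smooth finite-dimensional family of $J$-holomorphic maps $f_t:\Omega\to M$, $f_0=f$, such that
$$
(\zeta,t)\mapsto j^kf_t(\zeta)\in J^k(X,M),\qquad
(\zeta,\zeta',t)\mapsto(f_t(\zeta),f_t(\zeta'))\in M\times M
$$
are submersions near $K\times\{0\}$ and $H\times\{0\}$, respectively.
\end{lemma}

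\begin{proof}
Take a frame without marked points. Then $D$ has smooth coefficients and $A_0=0$. The derivatives $\partial_\zeta^lu(a)$, $0\le l\le k$, are coordinates on the $k$-jets of solutions of \eqref{CR} at $a$. We claim that for $u\in\ker D$ they can be prescribed arbitrarily at finitely many points.

By Theorem 5.1 of \cite{ST}, on a disc around each of the points there is a solution of $Du=0$ with prescribed values of these derivatives. Using cut-off functions, we combine these solutions into a smooth function $u_0$ with $Du_0=0$ near the points. Let $\phi$ be holomorphic on $X$, with zeros of order $k+1$ at these points and no other zeros. Proposition \ref{inverse} applies to the operator
$$
\phi^{-1}D(\phi v)=\db v-B_1v-\bar\phi\,\phi^{-1}B_2\bar v .
$$
Hence there is $v\in W^{1,p}(\Omega)$ with $D(u_0+\phi v)=0$. The function $u_0+\phi v$ is smooth and has the same $k$-jets as $u_0$ at the given points. This proves the claim.

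By compactness, there is a finite-dimensional subspace of $\ker D$ on which the evaluations at all $\zeta\in K$ and all $(\zeta,\zeta')\in H$ are surjective. The implicit function theorem, applied to \eqref{F}, gives a family of solutions tangent to this subspace. By elliptic regularity, the family is smooth in $(\zeta,t)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thom}.}
The space $\mathcal O(X,M)$ has a complete metric. Write $S$ as a countable union of compact sets $S_\nu$. Let $\mathcal U_\nu$ be the set of maps $f$ such that $j^kf$ is transverse to $S$ at all points that it sends to $S_\nu$. This set is open, and by Baire's theorem it suffices to show that it is dense.

Let $f\in\mathcal O(X,M)$. Let $K$ be an arbitrarily large Runge compact set whose interior contains the projection of $S_\nu$. Apply Lemma \ref{jets} to a domain $\Omega\supset K$. By Sard's theorem, there is an arbitrarily small $t$ such that $j^kf_t$ is transverse to $S$ near $K$. Since $f_t$ is close to $f$, it extends continuously from a neighborhood of $K$ to $X$. By the Runge property, $f_t$ is a uniform limit on $K$ of maps in $\mathcal O(X,M)$. The convergence holds with all derivatives in the interior of $K$, so these maps eventually belong to $\mathcal U_\nu$.

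For immersions, we take for $S$ the set of $1$-jets with zero differential. It has real codimension $2n>2$, so a transverse map misses it. For injectivity, we repeat the argument for the second map in Lemma \ref{jets} and the diagonal of $M\times M$, which has codimension $2n>4$. \qed

\section{Tori and complements of lines}

In this section we construct sprays and prove Theorems \ref{Torus} and \ref{Plane}.

Let $M=\C^n/\Lambda$. A vector $\alpha\in\C^n$ is {\it Diophantine} if $|\langle\lambda,\alpha\rangle|\ge c|\lambda|^{-d}$ for some $c,d>0$ and all $\lambda\ne0$ in the real dual lattice of $\Lambda$. Almost every vector is Diophantine. We write $\partial_\alpha$ for the real derivative along $\alpha$. The next lemma is a form of Moser's theorem \cite{Mo}. We prove it in the version we need.

\begin{lemma}\label{KAM}
Let $\alpha$ be Diophantine. For every $J$ in a $C^\infty$-neighborhood of $J_\st$, there exist $\beta\in\C^n$ and a diffeomorphism $U=\mathrm{id}+u$ of $M$, with $u\in C^\infty(M,\C^n)$, such that
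$$
\partial_\beta U=J(U)\partial_\alpha U .
$$
Moreover, $(u,\beta)\to(0,i\alpha)$ as $J\to J_\st$.
\end{lemma}

\begin{proof}
Put $\mathcal A(J,u,\beta)=\partial_\beta U-J(U)\partial_\alpha U$, where $J$ may be any smooth field of endomorphisms. This is a smooth tame map, and $\mathcal A(J_\st,0,i\alpha)=0$. We use the Nash-Moser theorem with quadratic error (\cite{Ha}, Part III, Theorem 3.3.1). It gives a solution $(u,\beta)$ of $\mathcal A=0$ that depends smoothly on $J$, provided that the derivative $\mathcal A'$ in $(u,\beta)$ has a smooth tame family of approximate right inverses $V$. This means that $\mathcal A'Vh-h$ is a smooth tame bilinear expression in $\mathcal A$ and $h$.

Write the variation of $u$ as $dU\cdot w$. Then
$$
\mathcal A'(dU\cdot w,\dot\beta)=dU\bigl(\dot\beta+\partial_\beta w-i\partial_\alpha w-H\partial_\alpha w\bigr)+d\mathcal A\cdot w,
\qquad H=dU^{-1}J(U)\,dU-J_\st .
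$$
The last term is an allowed error, so we need to invert the expression in parentheses.

Given $g\in C^\infty(M,\C^n)$, we solve $\dot\beta+\partial_\beta w-i\partial_\alpha w=g$ by Fourier series. Namely, $\dot\beta$ is the mean of $g$, and for $\lambda\ne0$ we divide by $2\pi i(\langle\lambda,\beta\rangle-i\langle\lambda,\alpha\rangle)$. This number has modulus at least $2\pi|\langle\lambda,\alpha\rangle|$. Hence $w$ is a smooth tame function of $(\beta,g)$. Also $\partial_\alpha w=\mathcal M_\beta g$, where $\mathcal M_\beta$ has norm at most $1$ in every Sobolev space $W^{l,2}$.

It remains to solve $g-H\mathcal M_\beta g=h$. We can assume that $\|H\|_{C^1}\le1/2$. The product estimate
$$
\|Hv\|_{W^{l,2}}\le\tfrac12\|v\|_{W^{l,2}}+C_l\bigl(\|v\|_{W^{l-1,2}}+\|H\|_{C^l}\|v\|_{L^2}\bigr)
$$
and induction on $l$ give
$$
\|g\|_{W^{l,2}}\le C_l'\bigl(\|h\|_{W^{l,2}}+\|H\|_{C^l}\|h\|_{L^2}\bigr).
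$$
By the method of continuity, the equation is uniquely solvable in every $W^{l,2}$. The solution operator is tame and continuous in all its arguments, hence smooth tame (\cite{Ha}, Part II, Theorem 3.1.1).
\end{proof}

\noindent{\bf Proof of Theorem \ref{Torus}.}
Choose Diophantine vectors $\alpha_j$ close to $e_j$, $1\le j\le n$. For $J$ close to $J_\st$, Lemma \ref{KAM} gives $\beta_j$ and $U_j$. We lift everything to $\C^n$. Let $\iota_j$ be the coordinate embedding of $\C^{n-1}$ onto $\{z_j=0\}$. Put
$$
s_j(x,y)=U_j\bigl((\Re x)\alpha_j+(\Im x)\beta_j+\iota_jy\bigr).
$$
This is a diffeomorphism of $\C^n$. Its differential is uniformly close to a permutation matrix $L_j^{-1}$ that takes $e_1$ to $e_j$. The structure $s_j^*J$ takes values in $\mathcal T$ and is uniformly close to $J_\st$. We can make both errors as small as we like by the choice of $\alpha_j$ and of the neighborhood of $J_\st$. Lemma \ref{normal}(i), applied to the translates $s_j(w+\cdot)$, gives at every point $n$ sprays with directions close to $e_1,\dots,e_n$. By Theorem \ref{Oka}, $(M,J)$ has the Runge property.

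We now construct proper maps for $n\ge2$. The real planes $\R\alpha_j+\R\beta_j$ decompose $\C^n$ into a direct sum. Let $\pi_j$ be the projections onto them, and put $\|z\|=\max_j|\pi_jz|$. Since $U_j-\mathrm{id}$ is small,
\begin{equation}\label{drift}
|\pi_k(s_j(w+te_1)-s_j(w))|<1,\qquad k\ne j,\quad w\in\C^n,\quad t\in\C .
\end{equation}
Let $K$, $K'$ and $f$ be as in Proposition \ref{step}, with target $(\C^n,J)$ and $\|f\|>r$ on $\partial K$. Let $r'>r$. We claim that $F$ can be chosen so that
\begin{equation}\label{proper}
\|F\|>r-2\ \text{ on }K'\setminus\operatorname{int}K,\qquad \|F\|>r'\ \text{ on }\partial K'.
\end{equation}

We repeat the proof of that proposition with the following choices. The set $\{\|z\|>r\}$ is connected, so we can take $\|f\|>r$ on the arcs $Y$, and hence on $K_1\setminus\operatorname{int}K$. We divide $\partial K_1$ into arcs on each of which $|\pi_kf|>r$ for some index $k$. Along each ray we extend $f$ so that, for the indices $k$ of both adjacent arcs, $|\pi_kf|>r$ on the ray and $|\pi_kf|>r'+2$ at its end. Then \eqref{proper} holds outside the discs $\Delta$. For each disc there is an index $k$ such that $|\pi_kf|>r$ on $\gamma$ and $|\pi_kf|>r'+2$ at the ends of $\gamma$.

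Choose $l\ne k$ and a point $q$ with $|\pi_kq|>r'+2$. We attach $\Delta$ by a chain \eqref{chain} of $N=n+1$ jumps. We use first $s_l$, then each $s_j$ with $j\ne l$, and then $s_l$ again. The first jump is a constant so large that $|\pi_lE_1(\xi,0)|>r'+n+1$. The end point of the chain depends on the remaining $n$ jumps through a map $\C^n\to\C^n$ whose differential is uniformly close to a permutation matrix. This map is a diffeomorphism, so there are smooth functions $\tau_2,\dots,\tau_N$ with $E_N(\xi,0)=q$.

With $m=1$, $\mu=1/2$ and permutation matrices $L_j$, the number $\kappa'$ depends only on $n$. If the errors above are small enough, the quantities \eqref{small} are less than $\kappa'$ for jumps of any size. Hence Remark \ref{long} applies. By \eqref{drift}, on the first layer we have $|\pi_kF|>r-2$, and $|\pi_kF|>r'$ at the points of $\partial K'$. On the next $n-1$ layers, $|\pi_lF|>r'$. On the last layer and on the rest of $\Delta$, $|\pi_kF|>r'$. This proves \eqref{proper}.

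Take an exhaustion $K_\nu$ of $X$ as in the proof of Theorem \ref{Oka}, and start with a nonzero constant map $f_0$. By \eqref{proper}, we construct $J$-holomorphic maps $f_\nu$ near $K_\nu$, each close to $f_{\nu-1}$ on $K_{\nu-1}$, such that $\|f_\nu\|>\nu$ on $\partial K_\nu$ and $\|f_\nu\|>\nu-3$ on $K_\nu\setminus\operatorname{int}K_{\nu-1}$. By Lemma \ref{jets} and Sard's theorem, after a small perturbation each $f_\nu$, $\nu\ge1$, is an immersion on $K_\nu$, and an embedding if $n\ge3$. If the errors decrease fast enough, the limit has the same property on every $K_\nu$, and its norm exceeds $\nu-4$ on $K_\nu\setminus K_{\nu-1}$. Hence the limit is proper. \qed
\medskip

\noindent{\bf Proof of Theorem \ref{Plane}.}
We use the following facts due to Gromov \cite{Gr1} (see also \cite{Du,MS}). All $J$-lines are embedded, and two distinct ones meet in one point, transversally. There is a unique $J$-line through two given points, and a unique one through a given point in a given complex direction. The $J$-lines through a point $o$ depend smoothly on the direction and form a smooth foliation of $\CP^2\setminus\{o\}$.

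Let $q$ lie outside the given lines. Adding lines that miss $q$ if necessary, we can assume that there are exactly three of them, $H_1,H_2,H_3$. The lines joining $q$ to two vertices of this triangle are distinct, so they are transverse at $q$. Hence it suffices to find a spray at $q$, with values in the complement of the triangle, whose direction is tangent to the line through $q$ and $o=H_1\cap H_2$.

Choose coordinates centered at $o$ with $J(0)=J_\st$. Let $v_0,v_1$ be a complex basis with $v_0$ tangent to this line. For $y$ in a small closed disc, let $\varphi_y:\CP^1\to\CP^2$ be the $J$-holomorphic parametrization of a line such that
$$
\varphi_y(0)=o,\qquad \varphi_y'(0)=v_0+yv_1,\qquad \varphi_y(\infty)\in H_3 .
$$
We scale $v_0$ so that $\varphi_0(1)=q$. The map $(t,y)\mapsto\varphi_y(t)$ is smooth, and it is a local diffeomorphism for $t\ne0$. Put $s(x,y)=\varphi_y(e^x)$. This local diffeomorphism avoids the triangle, and $s^*J=J_\st$ on $\C e_1$. The structure $s^*J$ is periodic in $\Im x$, so we only need to examine it as $\Re x\to\pm\infty$.

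Let $t=e^x\to0$. By Taylor's formula, $\varphi_y(t)=t(v_0+yv_1)+O(|t|^2)$, and $t^{-1}ds$ converges to the complex linear isomorphism $(\dot x,\dot y)\mapsto\dot x(v_0+yv_1)+\dot yv_1$. Since $J(s)\to J_\st$, we get $s^*J\to J_\st$ uniformly. In particular, $s^*J$ induces the standard orientation.

Near $H_3$, we use the coordinates $(t',y)$ with $t'=e^{-x}$. The curves $y=\mathrm{const}$ are $J$-holomorphic with parameter $t'$, so
$$
J=\begin{pmatrix}i&c(t',y)\\0&j(t',y)\end{pmatrix},\qquad
s^*J=\begin{pmatrix}i&-c(t',y)/t'\\0&j(t',y)\end{pmatrix},
$$
where $c$ and $j$ are real linear and smooth up to $t'=0$. The line $H_3=\{t'=0\}$ is $J$-holomorphic, so $c(0,y)=0$. Hence $s^*J$ is bounded.

Thus the values of $s^*J$ lie in a compact subset of $\mathcal T$. Lemma \ref{normal}(ii) gives the spray, and Theorem \ref{Oka} completes the proof. \qed

\end{document}
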